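\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\B{\mathbb B}
\def\M{\mathcal M}
\def\NN{\mathcal N}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarkintro}{Remark}

\title{A converse to the flower theorem in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine all the tangent to the identity biholomorphisms of $(\C^2,0)$ that have a Leau-Fatou flower. The condition we obtain produces a flower, with Fatou coordinates, in every dimension and whatever the singularities of the fixed set.
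\end{abstract}
\maketitle

\section{Introduction}

Let $F\in\Diff(\C^n,0)$ be tangent to the identity, with $F\neq\id$. When $n=1$, the theorem of Leau and Fatou \cite{Lea,Fat} covers a punctured neighborhood of the origin by attracting and repelling petals, on each of which $F$ is a translation in a suitable coordinate. The covering property makes sense in any dimension, and we take it as a definition. We say that $F$ \emph{has a flower} if every neighborhood of the origin contains open sets $\Omega^+$ and $\Omega^-$ such that
$$F^{\pm1}(\Omega^\pm)\subset\Omega^\pm,\qquad F^{\pm j}\to0\ \text{ on }\Omega^\pm\ \text{ as } j\to+\infty,$$
and the union of $\Omega^+$, $\Omega^-$ and the fixed set is a neighborhood of the origin. Nothing is assumed about the number or the shape of the components of $\Omega^\pm$.

For $n\ge2$, most known results construct individual stable manifolds, either parabolic curves \cite{Eca,Hak,Aba} or parabolic domains \cite{Hak2,Viv}; see the survey \cite{Lop}. L\'opez-Hernanz and Rosas \cite{LR} obtained flowers for two families in dimension two, which arise in the resolution of singularities. The first one is
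\begin{equation}\label{eq:noncorner}
F(x,y)=\left(x+x^{M+1}[a+O(x,y)],\ y+x^M[cx+by+O(x^2,xy,y^2)]\right),
\end{equation}
with $M\ge1$, under the hypothesis $\re(b/a)>0$. The second one is
\begin{equation}\label{eq:corner}
F(x,y)=\left(x+x^{M+1}y^N[a+O(x,y)],\ y+x^My^{N+1}[b+O(x,y)]\right),
\end{equation}
with $M,N\ge1$, under the hypothesis that $a/(aM+bN)$ and $b/(aM+bN)$ have positive real part. They also built Fatou coordinates on the petals, with values in $\C^2$ and in $\C\times\C^*$ respectively. Morvan \cite{Mor} extended this theorem to the germs of $(\C^n,0)$ with components $z_i(1+z^M(a_i+O(z)))$, where $z^M$ is a monomial and $\re(a_i/\langle a,M\rangle)>0$ for all $i$. Chatal and Stolovitch \cite{CS} found sectorial normalizations of one-resonant germs under a similar positivity condition. Both \cite{LR} and \cite{Mor} show that the flower is lost when one of the real parts is negative, and \cite{LR} gives model flows without a flower in the limit cases.

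All these results start from a normal form whose fixed set has normal crossings. Here we ask which germs have a flower, with no normal form assumed. We say that $F$ satisfies condition $(*)$ if $F=\id+fV$, where $f\not\equiv0$ is a holomorphic function, $V$ is a holomorphic vector field, both vanish at the origin, and
\begin{equation}\tag{$*$}
\begin{gathered}
V(f)=\kappa f\ \text{ for some holomorphic $\kappa$ with }\mu:=\kappa(0)\neq0,\\
\re(\lambda/\mu)>0\ \text{ for every eigenvalue $\lambda$ of }DV(0).
\end{gathered}
\end{equation}
For $n\ge2$, the function $f$ is then a greatest common divisor of the components of $F-\id$, so the condition can be checked directly. The divisibility of $V(f)$ by $f$ says that $F$ is tangential in the sense of \cite{ABT}.

Our main result answers the question in dimension two.

\begin{theoremintro}\label{th:converse}
A tangent to the identity biholomorphism $F\neq\id$ of $(\C^2,0)$ has a flower if and only if it satisfies $(*)$.
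\end{theoremintro}

The sufficiency of $(*)$ holds in every dimension, in the following precise form.

\begin{theoremintro}\label{th:flower}
Let $F\in\Diff(\C^n,0)$, $n\ge2$, satisfy $(*)$. Write $f=g^d$, where $d$ is the greatest common divisor of the multiplicities of the irreducible factors of $f$. Up to a unit and a change of coordinates, $g$ is a weighted homogeneous polynomial $\tilde g$, for which the following holds with $\M=\{\tilde g=1\}\subset\C^n$. For each choice of sign, every neighborhood of the origin contains pairwise disjoint domains $\Omega^\pm_0,\dots,\Omega^\pm_{d-1}$, with $0$ in their boundary, such that:
\begin{enumerate}[1)]
\item $F^{\pm1}(\Omega_k^\pm)\subset\Omega_k^\pm$, and $F^{\pm j}\to0$ locally uniformly on $\Omega_k^\pm$.
\item The union of the $2d$ domains and the fixed set $\{f=0\}$ is a neighborhood of the origin.
\item There are biholomorphisms $\varphi_k^\pm:\Omega_k^\pm\to W_k^\pm\subset\C\times\M$ that conjugate $F$ to $(t,\xi)\mapsto(t+1,\xi)$, and
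$$\bigcup_{j\ge0}\left[W_k^\pm\mp(j,0)\right]=\C\times\M.$$
\end{enumerate}
\end{theoremintro}

\begin{remarkintro}
For \eqref{eq:noncorner} and \eqref{eq:corner} we have $f=x^M$ and $f=x^My^N$, and $(*)$ is exactly the hypothesis of \cite{LR}. For $f=z^M$ and the germs of \cite{Mor}, it is Morvan's hypothesis. Theorem~\ref{th:flower} contains both flower theorems, and it needs neither normal crossings nor invariant coordinate hyperplanes. Any weighted homogeneous $f$ occurs, with $V$ the Euler field, and $\M$ is the Milnor fiber of $\tilde g$. For instance,
$$F(x,y)=\left(x+2x(y^2-x^3),\ y+3y(y^2-x^3)\right)$$
has one petal of each sign, and $\M$ is a punctured torus.

By Theorem~\ref{th:converse}, in dimension two there are no other flowers. In particular, a germ with an isolated fixed point never has one, and neither does a germ for which $DV(0)$ is degenerate. The inequalities of \cite{LR} are necessary for every germ of the form \eqref{eq:noncorner} or \eqref{eq:corner}, limit cases included. Moreover, the mere existence of a flower implies the existence of one with finitely many petals and with Fatou coordinates. We do not know whether $(*)$ is necessary when $n\ge3$.
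\end{remarkintro}

The necessity of $(*)$ is the harder half. It rests on two properties of a flower, established in Section~\ref{sec:fixed}. An orbit that comes close to the origin from a definite distance never gets back to that distance, and the points whose backward orbit escapes form a union of analytic curves. In Section~\ref{sec:branch} we compare $F$, along each branch of the fixed curve, with the geodesic flow of a meromorphic connection, an idea that comes from Abate and Tovena \cite{AT}. This local study leaves open the case of a nilpotent $DV(0)$. We exclude it in Section~\ref{sec:proof} by a maximum principle that involves all the branches at once.

\section{Construction of the petals}\label{sec:petals}

This section and the next one prove Theorem~\ref{th:flower}. Throughout the paper $z_j=F^j(z)$, and a subscript $j$ on a coordinate function denotes its value at $z_j$. We write $\B_r$ for the ball of radius $r$ centered at $0$, and $C$ for constants that may change from line to line. Whenever $F=\id+fV$ and $V(f)=\kappa f$, Taylor's formula gives
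\begin{equation}\label{eq:h}
f\circ F=f+f^2h,\qquad h=\kappa+O(|V|^2),
\end{equation}
with $h$ holomorphic. In particular, $h(0)=\kappa(0)$ if $V(0)=0$.

Assume $(*)$. Replacing $(f,V)$ by $(-\mu f,-V/\mu)$, we may suppose that $\mu=-1$, so the eigenvalues $\lambda_i$ of $A=DV(0)$ have negative real part. Fix a Hermitian norm and $a>0$ such that $\re\langle Az,z\rangle\le-6a|z|^2$. With $w=1/f$ we have
\begin{equation}\label{eq:wz}
w_1=w+1+O(|z|),\qquad z_1=z+\frac{Az+O(|z|^2)}{w}.
\end{equation}

\begin{proposition}\label{pro:petal}
If $z$ is small enough, $f(z)\ne0$ and $|\arg w|<3\pi/4$, then
$$|\arg w_j|<3\pi/4\quad\text{ and }\quad|z_j|\le C|z|\,(1+j/|w|)^{-a}$$
for all $j\ge0$. Moreover, $w_j/j\to1$ locally uniformly.
\end{proposition}

\begin{proof}
By \eqref{eq:wz} there are $r>0$ and $\theta\in(0,1)$ such that on $\B_r$ we have $|w_1-w-1|\le\theta/10$ and $|z_1|\le(1+C/|w|)|z|$, and also $|z_1|\le(1-2a/|w|)|z|$ if $|\arg w|\le\theta$. As long as the orbit stays in $\B_r$ we have $|w_j-w-j|\le\theta j/10$. Hence
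$$|\arg w_j|<3\pi/4,\qquad \tfrac14(|w|+j)\le|w_j|\le2(|w|+j),$$
and $|\arg w_j|\le\theta$ once $j\ge10|w|/\theta$. The steps before that time multiply $|z|$ by a bounded factor, and each later step multiplies it by at most $1-a/(|w|+j)$. This gives the bound on $|z_j|$, so the orbit never leaves $\B_r$ if $z$ is small. The last assertion follows from \eqref{eq:wz}.
\end{proof}

For small $\delta>0$ and $0\le k<d$, set
$$P_k=\left\{z\in\B_\delta: g(z)\ne0,\ \left|\arg g(z)-\tfrac{2\pi k}d\right|<\tfrac{3\pi}{4d}\right\},\qquad\Omega_k^+=\bigcup_{j\ge0}F^j(P_k).$$
Since $g\circ F/g$ is close to $1$, Proposition~\ref{pro:petal} shows that $\arg g$ stays in the same interval along the orbits of $P_k$. Thus the open sets $\Omega^+_k$ are pairwise disjoint, are contained in $\B_{C\delta}$ and satisfy assertion 1).

Let us check that they are connected. By Milnor's theorem \cite[\S4]{Mil}, the map $\arg g:\partial\B_r\setminus\{g=0\}\to S^1$ is a locally trivial fibration for all small $r$. Its total space is connected. It is surjective on fundamental groups, because the meridians of the components of $\{g=0\}$ are mapped with coprime degrees. So its fibers are connected, and $P_k\cap\partial\B_r$ is nonempty and connected for every $r<\delta$. As $z\mapsto|z|$ is an open map on $P_k$, the set $P_k$ is connected. So is $\Omega_k^+$, since $F(P_k)$ meets $P_k$. Clearly $0\in\partial\Omega_k^+$.

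By \eqref{eq:h} we have $F^{-1}=\id+(-f)(V+fW)$ with $W(0)=0$. Hence $F^{-1}$ satisfies $(*)$, again with $\mu=-1$ and with $-f$ in place of $f$. The same construction gives the domains $\Omega_k^-$. The sectors $|\arg(\pm f)|<3\pi/4$ cover $\{f\neq0\}$, which proves assertion 2).

\section{Construction of Fatou coordinates}\label{sec:fatou}

We approximate $F$ by a flow with explicit Fatou coordinates, and then correct these coordinates by the classical limiting procedure. Put $\Lambda=1+\max|\lambda_i|$ and fix an integer $N$ with $aN\ge\Lambda+5$.

\begin{lemma}\label{lem:model}
In suitable holomorphic coordinates there are a polynomial vector field $\tilde V$ and polynomials $\tilde g$ and $Q$, with $Q(0)=1$, such that:
\begin{enumerate}[a)]
\item $\tilde g$ is weighted homogeneous, $\tilde g/g$ is a unit with value $1$ at the origin, and $\tilde V(\tilde g)=-\tilde g/d$.
\item The flow $\phi^s$ of $\tilde V$ is defined on $\C^n$ for all $s\in\C$. On compact sets, $\phi^s$ and $D\phi^s$ are $O(e^{\Lambda|s|})$, and they are $O(e^{-a\re s})$ when $\re s\ge0$ and $|\im s|\le\pi$.
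\item $F=\exp X+O(|z|^N)$, where $X=\tilde g^{\,d}\,\tilde V/Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal and $\Delta u=u\circ F-u$. The germ $F$ is the time-one map of the formal vector field $\sum_{k\ge1}(-1)^{k+1}\Delta^k/k$, see \cite[\S3]{IY}. By \eqref{eq:h}, $\Delta(f^k\mathfrak m)\subset f^{k+1}\mathfrak m$ for all $k\ge0$. Applying the first $N$ terms of the series to the coordinate functions, we therefore obtain a convergent vector field $f\tilde V$ such that
$$\tilde V=V+fW,\qquad W(0)=0,\qquad F=\exp(f\tilde V)+O(|z|^N).$$
The linear part of $\tilde V$ is $A$, and $\tilde V(f)=\tilde\kappa f$ with $\tilde\kappa(0)=-1$.

The eigenvalues of $A$ lie in the Poincar\'e domain. By the Poincar\'e-Dulac theorem \cite[\S5]{IY}, in suitable holomorphic coordinates $\tilde V$ is the sum of $S=\sum\lambda_iz_i\partial_{z_i}$ and a nilpotent polynomial field commuting with $S$. The flow of the latter is polynomial in $(s,z)$, which gives b).

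The unit $v=\exp\int_0^\infty(1+\tilde\kappa)\circ\phi^s\,ds$ satisfies $v(0)=1$ and $\tilde V(\log v)=-1-\tilde\kappa$. Hence $\tilde g=v^{1/d}g$ satisfies $\tilde V(\tilde g)=-\tilde g/d$. Since $S$ is the semisimple part of $\tilde V$ on every space of jets, also $S(\tilde g)=-\tilde g/d$. So $\tilde g$ is a weighted homogeneous polynomial for the positive weights $-\re\lambda_i$. Finally $f\tilde V=\tilde g^{\,d}\tilde V/v$, and we take for $Q$ the Taylor polynomial of degree $N$ of $v$.
\end{proof}

We have $\tilde g\circ\phi^s=e^{-s/d}\tilde g$. Hence $\M_k=\{\tilde g=e^{2\pi ik/d}\}$ is smooth and isomorphic to $\M$. From now on $w=1/\tilde g^{\,d}$; this does not affect the limit $w_j/j\to1$. On the set $|\arg\tilde g-2\pi k/d|<\pi/(4d)$ we define
$$\xi=\phi^{-\log w}(z),\qquad t=\int_1^wQ\bigl(\phi^{\log w'}(\xi)\bigr)\,dw'.$$
The map $(w,\xi)$ is a biholomorphism onto $\{|\arg w|<\pi/4\}\times\M_k$, with inverse $\phi^{\log w}(\xi)$. Moreover $X(w)=1/Q$ and $X(\xi)=0$, so $X(t)=1$.

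\begin{lemma}\label{lem:errors}
Let $w\to\infty$ with $|\arg w|\le\pi/8$. If $z=O(|w|^{-a})$, then $\xi_1-\xi=O(|w|^{-4})$. If $\xi$ stays in a compact set, then $z=O(|w|^{-a})$ and $t_1-t-1=O(|w|^{-3})$.
\end{lemma}

\begin{proof}
At the point $z'=\exp X(z)$, the functions $t$ and $\xi$ take the values $t+1$ and $\xi$. Also $|F(z)-z'|=O(|w|^{-aN})$. On the segment from $z'$ to $F(z)$ we have $\tilde g^{\,d}=(1+o(1))/w$, so $Dw=O(|w|^2)$, and $D\xi=O(|w|^{\Lambda+1})$ by Lemma~\ref{lem:model}. Hence the values of $w$ and of $\xi$ at $z'$ and at $F(z)$ differ by $O(|w|^{-4})$. If $\xi$ stays in a compact set, the same lemma gives $z=O(|w|^{-a})$, $\partial t/\partial w=O(1)$ and $\partial t/\partial\xi=O(|w|)$.
\end{proof}

By Proposition~\ref{pro:petal} and Lemma~\ref{lem:errors}, the sequence $\xi_j$ converges locally uniformly on $\Omega_k^+$. The second part of the lemma then shows that $t_j-j$ does too. Thus
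$$\varphi_k^+=\lim_{j\to\infty}(t_j-j,\xi_j):\Omega_k^+\to\C\times\M_k$$
is holomorphic and satisfies $\varphi^+_k\circ F=\varphi^+_k+(1,0)$.

Fix a point $p\in\C\times\M_k$ and coordinate balls $\NN'\Subset\NN$ around it. For $\xi$ in a compact set, $\partial t/\partial w=Q(z)\to1$ uniformly as $w\to\infty$. So $w\mapsto t$ is injective on the convex set $\{|\arg w|<\pi/8,\ \re w>C\}$, and $t=w+o(w)$. By Rouch\'e's theorem, for large $j$ the map $(t-j,\xi)$ has an inverse $\Psi_j:\NN\to P_k$, on whose image $w\sim j$. Summing the errors of Lemma~\ref{lem:errors} along the orbits, we get
$$\varphi_k^+\circ\Psi_j-(j,0)\longrightarrow\id\quad\text{ uniformly on }\NN.$$
For large $j$, the left-hand side is therefore injective on $\NN'$ and takes the value $p$. The second fact gives $p\in\varphi_k^+(\Omega_k^+)-(j,0)$. If $\varphi_k^+(z)=\varphi_k^+(z')=p$, then $z_j$ and $z'_j$ lie in $\Psi_j(\NN')$ for large $j$, and the first fact gives $z=z'$.

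This proves assertion 3) for $\Omega_k^+$. For $\Omega_k^-$ we argue with $F^{-1}$ and $-X$, using that all the nonzero level sets of $\tilde g$ are isomorphic, and then change the sign of $t$. Theorem~\ref{th:flower} is proved.

\section{The fixed set of a flower}\label{sec:fixed}

In the rest of the paper, $F\ne\id$ is a tangent to the identity germ of $(\C^2,0)$ that has a flower, and $Z$ is its fixed set. Note that $F^{-1}$ has a flower as well.

\begin{lemma}\label{lem:noreturn}
For every $r>0$ there is $\delta>0$ such that, if $|z|\ge r$ and $|z_k|<\delta$ for some $k\ge0$, then $|z_j|<r$ for all $j\ge k$.
\end{lemma}

\begin{proof}
Take $\Omega^\pm\subset\B_r$ as in the definition, and $\delta<r$ with $\B_\delta\subset\Omega^+\cup\Omega^-\cup Z$. The point $z_k$ is neither in $\Omega^-$ nor in $Z$.
\end{proof}

Fix a small $R>0$, and let $K^+$ and $K^-$ be the sets of points whose forward, respectively backward, orbit stays in $\overline\B_R$. Take $\Omega^\pm\subset\B_R$ as in the definition of a flower; by Montel's theorem, $F^{\pm j}\to0$ locally uniformly on $\Omega^\pm$. Choose a ball $\B'\subset\B_R$ centered at $0$ and covered by $\Omega^+\cup\Omega^-\cup Z$, and consider the open set
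$$E=\B'\setminus K^-.$$
It meets neither $Z$ nor the open set $\Omega^-$. Hence
\begin{equation}\label{eq:E}
E\subset(\overline E\cap\B')\setminus Z\subset\Omega^+\subset K^+.
\end{equation}

\begin{lemma}\label{lem:max}
Every point outside $K^\pm$ lies on an algebraic curve disjoint from $K^\pm$. If $D\Subset\B'$ is open and $U$ is plurisubharmonic on $E$, then
$$\sup_{E\cap D}U\le\sup_{E\cap\partial D}U.$$
\end{lemma}

\begin{proof}
The map $F^{\pm1}$ is a uniform limit of polynomial maps on $\overline\B_R$. So $\overline\B_R\cap F^{\mp1}(K)$ is polynomially convex whenever $K$ is. By induction, $K^\pm$ is an intersection of polynomially convex compact sets, hence is polynomially convex. If $p\notin K^\pm$, take a polynomial $P$ with $|P(p)|>\max_{K^\pm}|P|$; the curve $\{P=P(p)\}$ misses $K^\pm$. The inequality is the maximum principle on the curves that miss $K^-$.
\end{proof}

\begin{proposition}\label{pro:tangential}
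We have $F=\id+fV$, where $f(0)=0$, the vector field $V$ has an isolated zero at the origin, and $V(f)=\kappa f$ for some holomorphic $\kappa$.
\end{proposition}

\begin{proof}
Suppose first that $0$ is an isolated point of $Z$, and let $D\Subset\B'$ be a small ball centered at $0$. By \eqref{eq:E}, $\overline E\cap\partial D$ is a compact subset of $\Omega^+$, so $|\det DF^j|\le1/2$ on it for some $j$. By Lemma~\ref{lem:max}, the same bound holds on $E\cap D$. On the other hand, $K^-$ is not a neighborhood of $0$, by Cartan's uniqueness theorem. So $0\in\overline E$, which contradicts $\det DF^j(0)=1$.

We can thus write $F=\id+fV$, where $f(0)=0$ and the components of $V$ are coprime. Let $\Gamma$ be a branch of $Z$, with multiplicity $M$ in $f$, and suppose that $V$ is not tangent to $\Gamma$. At a generic point $p\in\Gamma\cap\B'$, $p\neq0$, there are coordinates centered at $p$ in which
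$$F(x,y)=(x+x^Ma(x,y),\ y+x^Mb(x,y)),\qquad a(0,0)\neq0.$$

If $M\ge2$, a constant multiple $s$ of $x^{1-M}$ satisfies $s_{\pm1}=s\pm1+o(1)$ near $p$. Start at a point with $y=0$ and $s=iT$, for large $T>0$. While the orbit stays near $p$ we have $|s_j|\ge(T+|j|)/4$, so its total displacement is $O(\sum_j|s_j|^{-M/(M-1)})=O(T^{-1/(M-1)})$. Hence it stays near $p$ for all $j\in\Z$. The starting point is then in neither $\Omega^+$ nor $\Omega^-$, a contradiction. (For the dynamics near such points $p$, see also \cite{Bro}.)

If $M=1$, the function $\det DF=1+V(f)$ is not constant on $\Gamma$, because it equals $1$ at the origin. Replacing $F$ by $F^{-1}$ if necessary, we can choose $p$ with $|\det DF(p)|=|1+a(0,0)|<1$. Every forward orbit starting near $p$ then converges to a point near $p$. So a small disc transverse to $\Gamma$ at $p$ is contained in $\Omega^-\cup\{p\}\subset K^-$. The maximum principle on this disc gives $F^{-j}(p)\to0$, which is absurd.

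Therefore $V$ is tangent to every branch of $Z$, so $f$ divides $V(f)$ and \eqref{eq:h} holds. Suppose finally that $V(0)\ne0$, and fix a small $c>0$. Let $z\notin Z$ be very close to $0$ and put $\varepsilon=f(z)$. By \eqref{eq:h} and induction, for $|j|\le c/|\varepsilon|$ we have
$$f(z_j)=\varepsilon(1+O(c)),\qquad z_j=z+j\varepsilon\,(V(0)+O(c)).$$
Both half-orbits of $z$ reach the distance $c|V(0)|/2$ from the origin, against Lemma~\ref{lem:noreturn}.
\end{proof}

We keep the notations $A=DV(0)$ and $\mu=\kappa(0)=h(0)$, although we do not know yet that $\mu\ne0$.

\section{Dynamics near a fixed branch}\label{sec:branch}

Choose linear coordinates $(x,y)$ such that no branch of $Z$ is tangent to $\{x=0\}$. Let $\Gamma$ be a branch, with multiplicity $M$ in $f$, and let $\gamma(q)=(q^n,\psi(q))$ be its Puiseux parametrization; the letter $n$ no longer denotes the dimension. By Proposition~\ref{pro:tangential},
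$$V(\gamma(q))=q\,\nu(q)\,\gamma'(q),$$
where $\nu$ is holomorphic, of finite order $m\ge0$. We attach to $\Gamma$ the meromorphic function
$$\beta(q)=\frac{h(\gamma(q))+q\nu'(q)}{\nu(q)}.$$
Comparing the terms of lowest order in the equation defining $\nu$, and in $V(f)=\kappa f$, we obtain two facts.
\begin{enumerate}[(A)]
\item If $m=0$, then $\beta(0)=\mu/\nu(0)$, and the tangent line of $\Gamma$ is an eigenline of $A$ with eigenvalue $n\nu(0)$.
\item If all the branches of $Z$ have the same tangent line, then the eigenvalue of $A$ on the quotient of $\C^2$ by this line is $\mu/\ord f$.
\end{enumerate}
The aim of this section is to show that $\beta$ is holomorphic and $\re\beta(0)>0$.

For a large integer $L$, the map $(q,\eta)\mapsto(q^n,\psi(q)+q^L\eta)$ is injective on a small bidisc minus $\{q=0\}$. We call it the chart of $\Gamma$. The charts of different branches have disjoint images. In the chart, up to units, the equation of $\Gamma$ is $\eta$ times a power of $q$, and the equations of the other branches are powers of $q$. In the following computation $O(\cdot)$ denotes a holomorphic multiple. We have $f=O(q^L\eta)$, and we define
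$$\sigma=\frac1n\log\left(1+\frac{fV(x)}{x}\right)=f\,\nu(q)\,(1+\epsilon),\qquad\epsilon=O(q^{L-n-m}\eta).$$
Then $q_1=qe^\sigma$. Since $V(y)=q\nu\psi'+O(q^L\eta)$ and $\psi(q_1)-\psi(q)=\sigma q\psi'+O(\sigma^2)$, we get $y_1-\psi(q_1)=q^L\eta\,(1+O(f))$. So $F$ lifts to the chart, with $\eta_1=\eta(1+O(f))$. If $L>n+2m$, it follows that $\epsilon_1-\epsilon=O(\sigma q\eta)$. By \eqref{eq:h},
$$\frac{\sigma_1}{\sigma}=(1+fh)\,\frac{\nu(qe^\sigma)}{\nu(q)}\,\frac{1+\epsilon_1}{1+\epsilon},$$
and therefore
\begin{equation}\label{eq:chart}
q_1=qe^\sigma,\qquad\sigma_1=\sigma+\sigma^2\bigl(\beta(q)+O(q\eta)\bigr).
\end{equation}

After multiplying $\eta$ by a unit, we have $\sigma=q^\alpha\eta^M$ for some integer $\alpha$. Thus $(q,\sigma)$ are local coordinates off $Z$. We restrict the chart to $|q|<2\rho$, where $\rho$ is as small as the estimates below require. We then choose $R<\rho^n$ for all the branches, so that the points of a chart with $|q|\ge\rho$ lie outside $\overline\B_R$.

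\begin{lemma}\label{lem:beta}
The function $\beta$ is holomorphic at $0$, and either $\re\beta(0)>0$ or $\beta(0)=0$.
\end{lemma}

\begin{proof}
Put $\zeta=\log q$ and $\sigma=\varepsilon\varsigma$. As $\varepsilon\to0^+$, the map \eqref{eq:chart} is Euler's scheme with step $\varepsilon$, up to a relative error $O(\varepsilon^{1/M})$, for the real-time system
\begin{equation}\label{eq:geodesic}
\dot\zeta=\varsigma,\qquad\dot\varsigma=\beta(e^\zeta)\,\varsigma^2.
\end{equation}
So every compact arc of a solution is a limit of orbit segments of $F$. By Lemma~\ref{lem:noreturn}, there is no family of such arcs that pass arbitrarily close to $q=0$ and whose two endpoints stay away from $q=0$. Let $\chi(\zeta)$ be a primitive of $-\beta(e^\zeta)$, and let $s(\zeta)$ be a primitive of $e^\chi$. Then \eqref{eq:geodesic} is equivalent to $\ddot s=0$, so its solutions are the straight segments of the $s$-plane.

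Suppose that $\beta$ has a pole of order $k$, or that $\re\beta(0)<0$. Then $\chi$ is asymptotic to a constant multiple of $q^{-k}$, or $\chi=-\beta(0)\zeta+O(1)$. In both cases a branch of $\zeta$ is a holomorphic function of $\chi$ on a sector at infinity around $\R^-$, and $q\to0$ as $\chi\to\infty$ in this sector. The function $b=d\zeta/d\chi=-1/\beta$ satisfies $d\log b/d\chi=q\beta'/\beta^2\to0$. We may therefore take
$$s=\int_{-\infty}^0e^{\chi+r}b(\chi+r)\,dr=e^\chi b(\chi)(1+o(1)),$$
and then $d\log s/d\chi\to1$. Hence $\log s$ is a coordinate on a smaller sector, and its image contains a half-strip $\{\re\log s\le\log s_*,\ |\im\log s|\le\pi/2\}$. In other words, $\zeta$ is a function of $s$ on the half-disc $\{\re s\ge0,\ 0<|s|\le s_*\}$, and $q\to0$ as $s\to0$. The vertical chords of this half-disc form a family of the forbidden kind.

Suppose now that $\beta(0)=i\omega$ with $\omega\in\R\setminus\{0\}$. Then $e^\chi$ is $q^{-i\omega}$ times a unit, and termwise integration gives a primitive $s$ of the same form. Put $v=e^\chi\sigma$ and $t=s/v$, so $t$ is a unit divided by $\sigma$. For $q$ in a compact annulus, \eqref{eq:chart} gives
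$$t_{\pm1}=t\pm1+O(\eta),\qquad\log v_{\pm1}=\log v+O(\eta/t),\qquad|\eta|\asymp|t|^{-1/M}.$$
Start at a point with $t=iT$, for large $T>0$. While $q_j$ stays in the annulus we have $|t_j|\ge(T+|j|)/4$, so $\log v_j-\log v=O(T^{-1/M})$. Also $|\arg t_j-\pi/2|<\pi$. Hence $|\arg s_j-\arg s|<2\pi$. Since $\arg s=-\omega\log|q|+O(1)$, we get a bound for $\log|q_j/q|$ that does not depend on the annulus. Taking $q$ small, the annulus wide enough and then $T$ large, we find a non-fixed point of $\B'$ whose whole orbit stays away from the origin. This is impossible.
\end{proof}

From now on we use \eqref{eq:chart} in the form
\begin{equation}\label{eq:chart2}
\log q_{\pm1}=\log q\pm\sigma(1+O(q)),\qquad\sigma_{\pm1}=\sigma\pm\sigma^2(\beta(0)+O(q)).
\end{equation}
We set
$$\ell=-\log|q|,\qquad\tau=-\log|\sigma|,$$
and we fix a small constant $c>0$. Observe that $|\eta|^M=e^{\alpha\ell-\tau}$, so $\eta$ is small whenever $\ell\le16c\tau$ and $\tau$ is large.

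Let $G$ be a factor of $f$, with $|G|\le1$ on $\overline\B_R$. As $G$ divides $V(G)$, we have $G\circ F/G=1+O(f)$. On any open subset of $K^+$, the function
$$u_j=\log\left|\frac{G\circ F^j}{G}\right|$$
is thus the real part of the holomorphic function $\sum_{0\le i<j}\log(G\circ F/G)\circ F^i$. Moreover $u_j\le-\log|G|\le\tau+C$ in the chart. The next lemma says that $u_j$ is almost constant on the annuli $\sigma=\text{constant}$, uniformly in $j$. Given $\theta_*\in(0,1/2)$ and a point $p$, let $\NN(p)$ be the connected component containing $p$ of the set
$$\left\{|\sigma/\sigma(p)-1|<\theta_*,\quad\tfrac12\ell(p)<\ell<\tfrac32\ell(p)\right\}.$$

\begin{lemma}\label{lem:harnack}
Given $\theta_*$ and $c'>0$, there is $c''>0$ such that the following holds for all $j$ and all points $p$ with $\ell(p)=c\tau(p)$ and $\tau=\tau(p)$ large enough, independently of $j$. If $\NN(p)\subset K^+$ and $u_j(p)\ge-1$, then
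$$|u_j(p')-u_j(p)|\le e^{-c''\tau}$$
for every $p'\in\NN(p)$ with $|\ell(p')-\ell(p)|\le2$ and $|\sigma(p')/\sigma(p)-1|\le e^{-c'\tau}$.
\end{lemma}

\begin{proof}
The set $\NN(p)$ is the product of a disc in the variable $\sigma$ and an annulus, which covers the annulus in the variable $q$ at most $M$ times. The function $H=2\tau(p)-u_j$ is positive on $\NN(p)$, and $H(p)\le3\tau$. On the annulus $\sigma=\sigma(p)$, it is the real part of a single-valued holomorphic function. So it has the same mean $I$ on all the concentric circles, and by positivity its Fourier coefficients on each circle are bounded by $I$. Using this bound near the two boundary circles, we obtain
$$H=I\left(1+O(e^{-c\tau/(2M)})\right)\quad\text{ for }|\ell-\ell(p)|\le2.$$
In particular $I=O(\tau)$. Harnack's inequality in the disc now gives $|H(p')-H(p)|\le C\tau(e^{-c\tau/(2M)}+e^{-c'\tau})$.
\end{proof}

\begin{lemma}\label{lem:resonant}
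If $\beta(0)=0$, then $m=0$ and $Z=\Gamma$.
\end{lemma}

\begin{proof}
Let $G$ be the $M$-th power of the equation of $\Gamma$. In the chart, $G$ is $\sigma q^{-m'}$ times a unit, where $m'=m+\ord\left((f/G)\circ\gamma\right)$. We must show that $m'=0$, so assume that $m'>0$.

Consider a point of $\B'$ with $|\arg(-\sigma)|\le\pi/4$, $\ell\le2c\tau$ and $\tau$ large. By \eqref{eq:chart2}, while $|\arg(-\sigma)|\le\pi/3$, each backward step increases $\log|q|$ by at least $|\sigma|/3$ and changes $\log\sigma$ by $O(q\sigma)$. The total change of $\log\sigma$ is then $O(\rho)$, and the backward orbit reaches $|q|\ge\rho$. So the point belongs to $E\subset K^+$.

Now take $p$ with $\sigma<0$, $\ell=c\tau$ and $\tau$ large. We have just seen that $\NN(p)\subset K^+$, with $\theta_*=1/4$. Let $k=\lceil e^\tau\rceil$. By \eqref{eq:chart2}, the point $p'=F^k(p)$ lies in $\NN(p)$, and
$$\ell(p')=\ell(p)+1+o(1),\qquad\sigma(p')/\sigma(p)=1+O(e^{-c\tau}),\qquad u_k(p)=m'+o(1).$$
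By Lemma~\ref{lem:harnack}, whenever $u_j(p)\ge-1$ we have
$$u_{j+k}(p)=u_k(p)+u_j(p')\ge u_j(p)+m'/2.$$
Starting from $u_0=0$, we get $u_{ik}(p)\to+\infty$ as $i\to\infty$. This contradicts $u_j(p)\le-\log|G(p)|$.
\end{proof}

\begin{proposition}\label{pro:positive}
Every branch of $Z$ satisfies $\re\beta(0)>0$.
\end{proposition}

\begin{proof}
Otherwise $\beta(0)=0$, $m=0$ and $Z=\Gamma$, by Lemmas~\ref{lem:beta} and \ref{lem:resonant}. By (A) and (B), $\mu=0$ and $V$ is a saddle-node whose nonzero eigenvalue corresponds to the tangent of $\Gamma$. The separatrices of a saddle-node are smooth, so there are coordinates in which
$$F(x,y)=(x+x^{M+1}a(x,y),\ y+x^Mb(x,y)),$$
where $a$ and $b$ are coprime and vanish at $0$, and $\lambda=\partial_yb(0)\neq0$. Write $\{b=0\}$ as a graph $y=\phi(x)$ and take $y-\phi(x)$ as the new coordinate $y$. This changes $b$ by a multiple of $xa$, so
$$a=a_0x^s+O(|x|^{s+1}+|y|),\qquad b=y\bigl(\lambda+O(|x|+|y|)\bigr)+O(x^{s+1}),$$
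with $a_0\neq0$ and $s\ge1$. The inverse of $F$ has the same form, with $-a_0$ and $-\lambda$.

Put $k=M+s$, and let $\omega$ run over the $2k$ numbers of modulus one such that $a_0\omega^k$ is real. Since $0<M<k$, the real numbers $a_0\omega^k\re(\lambda\omega^M)$ have sum zero and are not all zero. So one of them is negative. After rotating $x$, and replacing $F$ by $F^{-1}$ if necessary, we may assume that
$$a_0>0\quad\text{ and }\quad\re\lambda<0.$$

Fix a small $\theta>0$, so that $\re(\lambda x^M)\le-|x|^M/C$ for $|\arg x|\le2\theta$, and then a small $r>0$. In the set
$$\mathcal Q=\{0<|x|<r,\ |\arg x|\le\theta,\ |y|\le|x|^{s+1/2}\}$$
we have $\log x_1=\log x+a_0x^k(1+O(|x|^{1/2}))$ and $|y_1|\le|x|^{s+1/2}$. Hence $|x|$ increases, the condition on $y$ is preserved, and $|\arg x|$ increases when it is at least $\theta/2$. Consider the arc
$$\{|x|=\varepsilon,\ |\arg x|\le\theta,\ y=\varepsilon^{s+1/2}\}$$
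for small $\varepsilon>0$. Suppose that no forward orbit from this arc reaches $|x|\ge r$. Then each one leaves $\mathcal Q$ with $\arg x>\theta$ or with $\arg x<-\theta$. These two cases define disjoint open subsets of the arc, each containing an endpoint, which is impossible. (This is Wa\.zewski's argument.) So the forward orbit of some point $p$ of the arc reaches $|x|\ge r$.

Follow now the backward orbit of $p$. While $|y|<r$ and $|\log(x/x(p))|\le\theta$, each step increases $\log|y|$ by at least $\varepsilon^M/C$ and changes $\log x$ by $O(\varepsilon^M(\varepsilon^s+|y|))$. The total change of $\log x$ is $O(\varepsilon^s\log(1/\varepsilon)+r)$, which is less than $\theta$. So the backward orbit reaches $|y|\ge r$. Since $\varepsilon$ is arbitrarily small, this contradicts Lemma~\ref{lem:noreturn}.
\end{proof}

\section{Proof of Theorem~\ref{th:converse}}\label{sec:proof}

It remains to show that $m=0$ for some branch. We first locate the set $E$ in the chart of a branch. Put $t=-1/(\beta(0)\sigma)$, so that \eqref{eq:chart2} becomes
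\begin{equation}\label{eq:t}
t_{\pm1}=t\pm1+O(q),\qquad\log q_{\pm1}=\log q\mp\frac{1+O(q)}{\beta(0)\,t}.
\end{equation}
By Proposition~\ref{pro:positive}, we can fix $\theta\in(0,1/2)$ with $|\arg\beta(0)|+2\theta<\pi/2$. Suppose that $|\arg t|\le2\theta$. If $\rho$ is small, a backward step decreases $\ell$ by at least $1/(C|t|)$ and decreases $\tau$ by at most $2/|t|$. It also increases $|\arg t|$, without changing the sign of $\arg t$, if $|\arg t|\ge\theta/10$. Forward steps have the opposite effect.

Fix $\ell_*$ such that the points of the chart with $\ell\ge\ell_*$ lie in $\B'$. For large $\tau_*$, consider
$$\mathcal S=\{|\arg t|\le\theta,\ \ell_*\le\ell\le8c\tau,\ \tau\ge\tau_*\}.$$
Follow the backward orbit of a point of $\mathcal S$ until the first time at which $|q|\ge\rho$ or $|\arg t|>2\theta$. Meanwhile $\tau$ loses at most $C\ell$, which is less than half its value if $c$ is small. So the orbit stays in the chart, and that time is finite. If $|q|\ge\rho$ at that time, the point belongs to $E$. Otherwise we put it in $X^+$ or in $X^-$, according to the sign of $\arg t$ at that time. By the monotonicity of $\arg t$, the sets $X^\pm$ are disjoint and open in $\mathcal S$, and
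\begin{equation}\label{eq:X}
\mathcal S\subset X^+\cup X^-\cup E,\qquad\pm\arg t>-\theta/10\ \text{ on }X^\pm.
\end{equation}

\begin{lemma}\label{lem:wall}
There is $c'>0$ such that the following assertions hold when $\tau$ is large enough.
\begin{enumerate}[a)]
\item Every arc of $\mathcal S$ on which $q$ and $|t|$ are constant, and $\arg t$ runs over $[-\theta,\theta]$, meets $E$.
\item The points with $|\arg(\pm t)|\le\theta/4$ and $\ell_*\le\ell\le3c\tau$ belong to $K^\pm$.
\item The points of $E$ with $c\tau\le\ell\le c\tau+1$ satisfy $|\arg t|\le e^{-c'\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If such an arc missed $E$, by \eqref{eq:X} it would be covered by $X^+$ and $X^-$, with one endpoint in each of them.

b) By the symmetry between $F$ and $F^{-1}$, it suffices to treat the sign $+$. Consider first a point of $\mathcal S$ with $\ell=\ell_*$. Along its forward orbit $|\arg t|\le\theta$ and both $\ell$ and $\tau$ increase. If $\tau$ is large, $\ell$ exceeds any prescribed value before the orbit can leave the chart. By Lemma~\ref{lem:noreturn}, applied with $r<\min\{R,e^{-n\ell_*}\}$, the point belongs to $K^+$.

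We propagate this information by a maximum principle, in the spirit of Bochner's tube theorem. Let $p$ be a point as in b) with $p\notin K^+$, and put $T=\tau(p)$. Lemma~\ref{lem:max} gives a curve through $p$ that misses $K^+$. Let $\mathcal C$ be the connected component containing $p$ of its intersection with the compact box
$$\{|\arg t|\le\theta,\ \ell_*\le\ell\le7cT,\ |\tau-T|\le5\theta\}\subset\mathcal S.$$
By \eqref{eq:E}, $\mathcal C$ misses $E$, so it lies in $X^+$ or in $X^-$. We assume that it lies in $X^+$; in the other case, change the sign of $\arg t$ below. The function
$$\Phi=-\arg t+\theta\left(1-\frac{\ell}{7cT}\right)-\frac{(\tau-T)^2-(\arg t)^2}{10\,\theta}$$
is pluriharmonic, so its maximum on $\mathcal C$ is attained on the boundary of the box. The set $\mathcal C$ does not meet the face $\ell=\ell_*$, which is contained in $K^+$. Also $\arg t>-\theta/10$ on $\mathcal C$, by \eqref{eq:X}. On the remaining faces $\ell=7cT$, $\arg t=\theta$ and $|\tau-T|=5\theta$, we thus have on $\mathcal C$ the bounds $\Phi\le\theta/5$, $\Phi\le\theta/10$ and $\Phi<0$, respectively. But $\Phi(p)\ge-\theta/4+4\theta/7>\theta/5$, a contradiction.

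c) Take a point with $c\tau\le\ell\le c\tau+1$ and $|\arg t|>e^{-c'\tau}$, where $c'<c/2$ is to be chosen. Let $k=\lceil10|t|/\theta\rceil$. For $0\le j\le k$ we have $|t-j|\ge\frac12|t|e^{-c'\tau}$, and
$$\sum_{j=0}^k\frac1{|t-j|}\le2c'\tau+C.$$
As long as $\ell$ has changed by at most $c\tau/4$ along the backward orbit, \eqref{eq:t} gives
$$|t_{-j}-(t-j)|\le C|t|e^{-3c\tau/4}\le\tfrac12|t-j|.$$
Then, by \eqref{eq:t} again, $\ell$ has changed by at most $(4/|\beta(0)|)(2c'\tau+C)$. This is less than $c\tau/4$ if $c'$ is small. Moreover $\tau_{-j}\ge(1-c')\tau-C$, so the orbit stays in the chart and in $\B'$. By induction, these estimates hold up to $j=k$. At that time $|\arg(-t_{-k})|\le\theta/4$ and $\ell_*\le\ell_{-k}\le3c\tau_{-k}$. By b), the starting point belongs to $K^-$, hence not to $E$.
\end{proof}

\begin{proposition}\label{pro:simple}
Some branch of $Z$ satisfies $m=0$.
\end{proposition}

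\begin{proof}
Suppose that $m\ge1$ for every branch. We use the functions $u_j$ with $G=f$, and the same $c$ in all the charts. Take a ball $\B''\Subset\B'$ centered at $0$. Let $D$ be the open set obtained from $\B''$ by removing $Z$ and, in each chart, the region $\ell\le c\tau$. This region is a cusp $|\eta|^M\le|q|^{1/c-\alpha}$ around the branch, so $\overline D\cap Z=\{0\}$. For large $\tau^*$ we can write
$$\partial D=\{0\}\cup\Sigma\cup Y,$$
where $\Sigma$ is the union over the charts of the sets $\{\ell=c\tau,\ \tau>\tau^*\}$, and $Y$ is a compact set disjoint from $Z$.

Let $p\in E\cap\Sigma$ and $\tau=\tau(p)$. By parts c) and b) of Lemma~\ref{lem:wall}, we have $|\arg t(p)|\le e^{-c'\tau}$ and $\NN(p)\subset K^+$, with $\theta_*=\theta/8$. Choose a point of $\NN(p)$ with $\sigma=\sigma(p)$ and $\ell=\ell(p)+1$, and apply parts a) and c) to the arc through it. We obtain a point $p'\in E\cap\NN(p)$ such that
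$$\ell(p')=\ell(p)+1,\qquad\tau(p')=\tau,\qquad|\sigma(p')/\sigma(p)-1|\le2e^{-c'\tau}.$$
In particular $p'\in D$. Since $f$ is $\sigma q^{-m}$ times a unit and $m\ge1$, we have
$$|f(p')|\ge2|f(p)|\quad\text{ and }\quad|f(p)|\ge e^{-\tau}.$$
Let $c''$ be given by Lemma~\ref{lem:harnack} for the exponent $c'/2$, and fix $0<\varepsilon<\min\{1,c''\}$. The functions
$$U_j=u_j+|f|^\varepsilon$$
are plurisubharmonic on $E$, by \eqref{eq:E}. If $u_j(p)\ge-1$, Lemma~\ref{lem:harnack} yields
\begin{equation}\label{eq:gain}
U_j(p')-U_j(p)\ge(2^\varepsilon-1)e^{-\varepsilon\tau}-e^{-c''\tau}\ge\tfrac12(2^\varepsilon-1)e^{-\varepsilon\tau},
\end{equation}
provided that $\tau^*$ is large enough. The choice of $\tau^*$ does not depend on $j$, and we fix it now.

By \eqref{eq:E}, $\overline E\cap Y$ is a compact subset of $\Omega^+\setminus Z$. So we can fix $j$ such that $u_j\le-2$, and hence $U_j\le-1$, on this set. For this $j$ we have $u_j=O(f)$ near the origin. Thus $U_j$ tends to $0$ at the origin and is positive at the points of $E$ close to it. By Lemma~\ref{lem:wall} a), the set $E\cap\Sigma$ accumulates at the origin. Therefore
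$$0<S:=\sup_{E\cap\partial D}U_j<\infty.$$
Along a maximizing sequence, the points eventually lie in $\Sigma$ and satisfy $u_j\ge-1$, and $\tau$ stays bounded. Then \eqref{eq:gain} gives $\sup_{E\cap D}U_j>S$, which contradicts Lemma~\ref{lem:max}.
\end{proof}

We can now conclude. By Proposition~\ref{pro:tangential}, $F=\id+fV$ with $f(0)=0$, $V(0)=0$ and $V(f)=\kappa f$. For a branch with $m=0$, fact (A) and Proposition~\ref{pro:positive} give $\mu=\beta(0)\nu(0)\neq0$. Every other branch has $m=0$ as well, since otherwise its function $\beta$ would have a pole. By (A), the tangent line of each branch is an eigenline of $A$, and its eigenvalue $\lambda$ satisfies
$$\re(\lambda/\mu)=\re(n/\beta(0))>0.$$
If $Z$ has two different tangent lines, this accounts for both eigenvalues. If it has only one, the remaining eigenvalue is $\mu/\ord f$, by (B). In both cases $F$ satisfies $(*)$. Conversely, a germ that satisfies $(*)$ has a flower by Theorem~\ref{th:flower}, and Theorem~\ref{th:converse} is proved.

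\end{document}
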